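# A SHORT PROOF OF THE GENERATOR IDENTITY FOR LONG RANGE EXCLUSION PROCESSES

Claude

*Autonomous unpublished manuscript*

Andjel and Guiol proved that $\int Lf\,d\mu=0$ when $L$ is the formal generator of a long range exclusion process, $f$ is a cylinder function and $\mu$ is an invariant measure that does not charge the full configuration. We give a short proof. It rests on two deterministic facts: the arrival rates at neighboring sites are comparable, and a discrepancy between two coupled processes cannot come in from infinity. The argument also covers the coupled process. With an additional zero–one law, it removes their assumption that the full configuration is invariant.

*AMS subject classification.* 60K35.

*Key words and phrases.* Long range exclusion process, non-Feller process, formal generator, invariant measures.

## 1. Results and notation

The long range exclusion process goes back to Spitzer [7] and was constructed for infinitely many particles by Liggett [6]. It is not a Feller process, so the usual relation between generator and invariant measures needs a proof of its own. Andjel and Guiol [1] gave one, and used the result to classify invariant measures in several cases, among them a case settled earlier by Guiol [4]. The purpose of this paper is to simplify that proof.

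Let $p(x,y)$ be a transition matrix on a finite or countable set $\mathbf S$, and let $\mathbf X=\{0,1\}^{\mathbf S}$. We identify a configuration with its set of occupied sites. Each site carries a rate 1 Poisson clock. When the clock at an occupied site $x$ rings, the particle vacates $x$ and instantaneously follows a Markov chain $(X_n)$ with matrix $p$ and $X_0=x$. It settles at the first vacant site among $X_1,X_2,\dots$, and it is lost if there is none.

Write $\mathbb P^x$ and $\mathbb E^x$ for the law and expectation of this chain, and put $\sigma(y)=\inf\{n\ge1:X_n=y\}$. For $x\neq y$ let

$$q(x,y,\eta)=\mathbb P^x\big(\sigma(y)<\sigma(x),\ X_n\in\eta\text{ for }1\le n<\sigma(y)\big),$$

$$\delta(x,\eta)=\mathbb P^x\big(\sigma(x)=\infty,\ X_n\in\eta\text{ for all }n\ge0\big).$$

The formal generator is

$$Lf(\eta)=\sum_{x\ne y}\eta(x)[1-\eta(y)]\,q(x,y,\eta)\,[f(\eta^{xy})-f(\eta)]+\sum_x\delta(x,\eta)\,[f(\eta\setminus\{x\})-f(\eta)],\tag{1}$$

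where $\eta^{xy}$ is $\eta$ with the coordinates $x$ and $y$ exchanged. We denote by $\mathcal I$ the set of invariant probability measures, by $\mathbf 1$ the full configuration and by $\nu_1$ the point mass at $\mathbf 1$. The main theorem of [1] is the following.

**THEOREM 1.1** (Theorem 1.1 of [1]). *Let $p$ be irreducible and assume $\nu_1\in\mathcal I$. If $\mu\in\mathcal I$ and $\mu(\{\mathbf 1\})=0$, then for every cylinder function $f$ the series (1) converges absolutely $\mu$-a.e., $Lf\in\mathbf L^1(\mu)$, and*

$$\int Lf\,d\mu=0.$$

**REMARK.** The condition $\mu(\{\mathbf 1\})=0$ cannot be dropped. For a transient random walk on $\mathbb Z^d$ one has $\nu_1\in\mathcal I$ by [6], while $f(\eta)=\eta(0)$ gives $Lf(\mathbf 1)=-\delta(0,\mathbf 1)<0$.

We keep the outline of [1], which is to pass to the limit in the forward equation for finitely many particles. The difficulty lies in justifying the limit. In [1] this takes an exponential estimate for jump processes, a site-by-site filling argument along sequences of stopping times, and a stochastic domination proved by induction (Lemmas 3.1–3.4 and 3.6 there). We replace these by two deterministic lemmas and a second moment bound. No stopping time of the particle system appears, and no result of [1] is used.

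The applications in [1], which we do not revisit, need a version for the coupled process. Its formal generator $\widetilde L$ is recalled in Section 4.

**THEOREM 1.2** (Theorem 1.2 of [1]). *Let $p$ be irreducible and assume $\nu_1\in\mathcal I$. If $\widetilde\mu$ is invariant for the coupled process and neither marginal charges $\mathbf 1$, then for every cylinder function $f$ on $\mathbf X^2$ the series $\widetilde Lf$ converges absolutely $\widetilde\mu$-a.e., $\widetilde Lf\in\mathbf L^1(\widetilde\mu)$, and $\int\widetilde Lf\,d\widetilde\mu=0$.*

Liggett [6] showed that $\nu_1$ need not be invariant. In a remark after their Theorem 1.1, Andjel and Guiol conjectured that its conclusion survives in that case. Our lemmas also lead to a proof of this.

**THEOREM 1.3.** *Let $p$ be irreducible and assume $\nu_1\notin\mathcal I$. Then the conclusion of Theorem 1.1 holds for every $\mu\in\mathcal I$.*

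The work closest to Theorem 1.3 that we know of is by Andjel and Mountford [2], who show that explosions of the process occur at times determined by the initial configuration. Lemma 5.2 below is a statement of that kind, and we claim no priority for it. We have consulted only the abstract of [2].

Section 2 recalls the construction of the process, and Section 3 contains the whole proof of Theorem 1.1. Sections 4 and 5 prove Theorems 1.2 and 1.3. From now on $p$ is irreducible. We write $\mathbf I_A$ for the indicator of $A$ and set $0\cdot\infty=0$.

## 2. The construction

We use Liggett's construction [6], in the pathwise form given in [1]. Attach to each ring of the clock at $y$ an independent path $X$ with law $\mathbb P^y$. We call the pair (time, path) a *mark* at $y$. Such a mark changes $\eta$ into

$$J_X\eta=(\eta\setminus\{y\})\cup\big\{X_n:\ n\ge1,\ y\in\eta,\ X_1,\dots,X_{n-1}\in\eta\setminus\{y\}\big\}.\tag{2}$$

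By (2), the map $J_X$ is increasing and continuous from below, that is, $\eta^k\uparrow\eta$ implies $J_X\eta^k\uparrow J_X\eta$. The functions $q(x,y,\cdot)$ have the same two properties. Grouping the terms of (1) by the site of departure gives

$$Lf(\eta)=\sum_y\mathbb E^y[f(J_X\eta)-f(\eta)],\tag{3}$$

and (1) converges absolutely exactly when $\sum_y\mathbb E^y|f(J_X\eta)-f(\eta)|<\infty$.

For a finite configuration $\zeta$, let $\eta^\zeta_s$ be the result of applying the marks up to time $s$ in chronological order. This is a Markov chain on a countable set, with total jump rate at most $\operatorname{Card}(\zeta)$. Hence, for bounded $f$,

$$\mathbf Ef(\eta^\zeta_t)-f(\zeta)=\mathbf E\int_0^tLf(\eta^\zeta_s)\,ds.\tag{4}$$

After discarding a null set, all these countably many chains are well defined and jump finitely often in bounded time intervals. Since $J_X$ is increasing, two of them that are ordered at some time stay ordered afterwards.

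For arbitrary $\xi\in\mathbf X$, the configuration $\eta_s^\xi$ is defined as the union of the $\eta^\zeta_s$ over all finite $\zeta\le\xi$. It is increasing in $\xi$, and $\eta_s^{\zeta_k}\uparrow\eta_s^\xi$ whenever finite configurations $\zeta_k$ increase to $\xi$. We fix finite sets $\mathbf S_k\uparrow\mathbf S$ and put $\xi^k=\xi\cap\mathbf S_k$. A random initial configuration is always taken independent of the marks.

## 3. Invariant measures and generator

We want to let $k\to\infty$ in (4) with $\zeta=\xi^k$. For this we must control the rate at which particles reach a given site. Equation (4) itself does so while the site is vacant (Lemma 3.1), and irreducibility transfers this control from a vacant site to any other site (Lemma 3.2). It is then enough to find a finite set that is never completely occupied (Lemma 3.3).

### 3.1. Notation and definitions

Let

$$a_x(\eta)=\sum_{y\ne x}\eta(y)\,q(y,x,\eta),\qquad b_x(\eta)=[1-\eta(x)]\,a_x(\eta).$$

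These are the rate at which particles reach $x$ and the rate at which they settle there. They correspond to $L^{++}f_x$ and $L^+f_x$ in [1]. The function $a_x$ is increasing, is continuous from below, and does not depend on $\eta(x)$. In particular, $\eta^k\uparrow\eta$ implies $b_x(\eta^k)\to b_x(\eta)$, because $\eta^k(x)=\eta(x)$ for large $k$.

Let $f$ depend only on the coordinates in a finite set $R$. By an affine change we may assume $0\le f\le1$. A mark at $y\notin R$ can change $f$ only by moving a particle from $y$ to a vacant site of $R$. Therefore

$$\mathbb E^y|f(J_X\eta)-f(\eta)|\le\mathbf I_R(y)+\sum_{x\in R\setminus\{y\}}[1-\eta(x)]\,\eta(y)\,q(y,x,\eta),\tag{5}$$

and summing over $y$,

$$\sum_y\mathbb E^y|f(J_X\eta)-f(\eta)|\le\sum_{x\in R}[1+b_x(\eta)].\tag{6}$$

### 3.2. Preliminary results

The second bound in our first lemma is the classical moment argument of Kac (see [3]).

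**LEMMA 3.1.** *For all $\xi\in\mathbf X$, $x\in\mathbf S$ and $t>0$, the variable $B=\int_0^tb_x(\eta^\xi_s)\,ds$ satisfies*

$$\mathbf EB\le1+t,\qquad\mathbf EB^2\le2(1+t)^2.$$

**PROOF.** Suppose first that $\xi$ is finite. A particle leaves $x$ at rate at most 1, so the function $g(\eta)=\eta(x)$ satisfies $Lg\ge b_x-1$. Thus (4) gives $\mathbf EB\le1+t$. This bound holds for every finite starting point, so the Markov property at time $s$ yields

$$\mathbf EB^2=2\int_0^t\mathbf E\Big[b_x(\eta^\xi_s)\int_s^tb_x(\eta^\xi_u)\,du\Big]ds\le2(1+t)\,\mathbf EB\le2(1+t)^2.$$

For general $\xi$, apply these bounds to $\xi^k$ and use Fatou's lemma. $\square$

The proof in [1] is guided by the idea that particles reaching an occupied site spill over to its neighbors. This idea can be expressed as a pointwise inequality.

**LEMMA 3.2.** *For all $x,z\in\mathbf S$ there are a constant $C$ and a finite set $K$ such that, everywhere on $\mathbf X$,*

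$$a_x\le C\Big(a_z+\sum_{w\in K}b_w\Big).$$

**PROOF.** Suppose first that $x\ne z$ and $p(x,z)>0$. We claim that $p(x,z)\,a_x(\eta)\le a_z(\eta)$ if $\eta(x)=1$.

Let $y\notin\{x,z\}$. Consider a path from $y$ that reaches $x$ through occupied sites without returning to $y$, and then steps to $z$. It also reaches $z$, at that step or earlier, through occupied sites and without returning to $y$. Hence

$$p(x,z)\,q(y,x,\eta)\le q(y,z,\eta).$$

The only other term of $p(x,z)\,a_x(\eta)$ is the one with $y=z$. It is at most $p(x,z)\le q(x,z,\eta)$, which is the term $y=x$ of $a_z(\eta)$. This proves the claim.

Since $a_x(\eta)=b_x(\eta)$ when $\eta(x)=0$, we have in all cases

$$a_x\le b_x+a_z/p(x,z).$$

For general $x$ and $z$, iterate this inequality along a self-avoiding path of positive probability from $x$ to $z$. $\square$

Multiplying the inequality of Lemma 3.2 by $1-\eta(z)$ turns $a_z$ into $b_z$. So, by Lemma 3.1, for each $\xi$ we have almost surely

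$$\int_0^t[1-\eta^\xi_s(z)]\,a_x(\eta^\xi_s)\,ds<\infty\qquad\text{for all }x,z\in\mathbf S\text{ and }t>0.\tag{7}$$

The last lemma says that discrepancies do not come in from infinity.

**LEMMA 3.3.** *If $\eta_t^{\xi'}\not\le\eta^\xi_t$, then there is a finite (random) set $F$ that meets $\eta^{\xi'}_s\setminus\eta^\xi_s$ for every $s\in[0,t]$.*

**PROOF.** By the definition of $\eta_t^{\xi'}$, there is a finite $\zeta\le\xi'$ with $\eta^\zeta_t\not\le\eta^\xi_t$. The set $F=\bigcup_{s\le t}\eta^\zeta_s$ is finite.

Suppose that $\eta^\zeta_s\le\eta^\xi_s$ for some $s\le t$. Since $\eta_s^\zeta$ is finite, $\eta^\zeta_s\le\eta^{\xi^k}_s$ for some $k$. This order persists until time $t$, contrary to the choice of $\zeta$. So for each $s\le t$ some site of $\eta^\zeta_s$ is vacant in $\eta^\xi_s$, and this site belongs to both $F$ and $\eta_s^{\xi'}$. $\square$

### 3.3. Proof of Theorem 1.1

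Let $\xi$ have law $\mu$, and write $\eta_s=\eta^\xi_s$ and $\eta^k_s=\eta_s^{\xi^k}$. By invariance and Lemma 3.1,

$$\int b_x\,d\mu=\mathbf E\int_0^1b_x(\eta_s)\,ds\le2.$$

In view of (6), the series (1) converges absolutely $\mu$-a.e. and $Lf\in\mathbf L^1(\mu)$.

The hypotheses on $\nu_1$ and $\mu$ imply that almost surely $\eta_1^{\mathbf 1}=\mathbf 1$ and $\eta_1\ne\mathbf 1$. Lemma 3.3 with $\xi'=\mathbf 1$ then gives a finite set $F$ such that $\sum_{z\in F}[1-\eta_s(z)]\ge1$ for all $s\le1$. Summing (7) over $z\in F$, we get

$$\int_0^1a_x(\eta_s)\,ds<\infty\qquad\text{a.s., for every }x.\tag{8}$$

Now consider the series (3) for $Lf(\eta^k_s)$. Each term converges to the corresponding term of $Lf(\eta_s)$, because $f$ is continuous and $J_X$ is continuous from below. By (5) and monotonicity, the term with index $y$ is bounded in absolute value, for all $k$, by

$$\mathbf I_R(y)+\sum_{x\in R\setminus\{y\}}\eta_s(y)\,q(y,x,\eta_s).$$

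The sum of these bounds over $y$ is $\sum_{x\in R}[1+a_x(\eta_s)]$, which is integrable on $[0,1]$ by (8). Dominated convergence gives

$$\int_0^1Lf(\eta^k_s)\,ds\longrightarrow\int_0^1Lf(\eta_s)\,ds\qquad\text{a.s.}\tag{9}$$

By (6) and Lemma 3.1, the variables on the left are bounded in $\mathbf L^2$, so their expectations converge too. Using the invariance of $\mu$ at both ends and (4) in the middle, we conclude that

$$\int Lf\,d\mu=\mathbf E\int_0^1Lf(\eta_s)\,ds=\lim_{k\to\infty}\mathbf E\big[f(\eta^k_1)-f(\eta^k_0)\big]=\mathbf E\big[f(\eta_1)-f(\eta_0)\big]=0.\qquad\square$$

## 4. The coupled process

The coupled process is the pair $(\eta^\xi_s,\eta_s^{\xi'})$ built from one set of marks. Its formal generator is

$$\widetilde Lf(\eta,\eta')=\sum_y\mathbb E^y\big[f(J_X\eta,J_X\eta')-f(\eta,\eta')\big].$$

Sorting by the outcome of the jump gives the twelve sums displayed in [1].

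**PROOF OF THEOREM 1.2.** Let $0\le f\le1$ depend on the coordinates of $\eta$ and $\eta'$ in a finite set $R$. A mark at $y\notin R$ changes $f$ only if it fills a site of $R$ in one of the two configurations. So (5) and (6) hold for $\widetilde L$, with each right-hand side replaced by the sum of its values at $\eta$ and at $\eta'$. Equation (4) holds for $\widetilde L$ and finite initial pairs.

Both marginals of $\widetilde\mu$ satisfy the hypotheses of Theorem 1.1. Each coordinate of the stationary pair therefore satisfies (8), as well as Lemma 3.1. These are the only estimates used in Section 3.3, which now applies to the pair. $\square$

## 5. The case of a noninvariant full configuration

This section is needed only for Theorem 1.3. Fix a site $x$ and define

$$Z^\xi=\Big\{t\ge0:\int_t^{t+\varepsilon}a_x(\eta^\xi_s)\,ds=\infty\text{ for all }\varepsilon>0\Big\}.$$

This set increases with $\xi$. We will show that it is empty in equilibrium, which is enough to obtain (9).

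We use two more features of the construction. First, $(\eta^\xi_{r+s})_{s\ge0}$ is the process built from $\eta^\xi_r$ and the marks after time $r$, because the finite configurations $\eta_r^{\xi^k}$ increase to $\eta_r^\xi$. Second, by irreducibility, finite configurations almost surely never lose a particle.

### 5.1. Some auxiliary results

**LEMMA 5.1.** *If $\xi$ and $\xi'$ differ at finitely many sites, then $Z^\xi=Z^{\xi'}$ a.s.*

**PROOF.** We may assume that $\xi'$ is $\xi$ with one particle added. The finite approximations stay ordered and conserve particles, so $\eta^{\xi'}_s\setminus\eta^\xi_s$ never contains more than one site. If it contains $z$, then $a_z(\eta^{\xi'}_s)=b_z(\eta_s^\xi)$.

Suppose that $\eta^{\xi'}_u\ne\eta^\xi_u$. By Lemma 3.3, the discrepancy stays in a finite set $F$ during $[0,u]$. Applying Lemma 3.2 to each $z\in F$, we find a constant $C$ and a finite set $K$ such that

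$$a_x(\eta^{\xi'}_s)\le C\Big(\sum_{z\in F}b_z(\eta^\xi_s)+\sum_{w\in K}b_w(\eta^{\xi'}_s)\Big),\qquad 0\le s\le u.$$

By Lemma 3.1, outside a null set that does not depend on $u$, the right-hand side is integrable on $[0,u]$. Consequently, if $t\in Z^{\xi'}$, then $\eta^{\xi'}_u=\eta^\xi_u$ for all $u>t$, and so $t\in Z^\xi$. The reverse inclusion follows from monotonicity. $\square$

**LEMMA 5.2.** *For $\xi\in\mathbf X$ and a bounded interval $I$, the event $\{Z^\xi\cap I\ne\emptyset\}$ has probability 0 or 1.*

**PROOF.** Let $G(\omega)$ be the indicator of this event, as a function of the set $\omega$ of marks. The event is the projection of a Borel set of pairs $(t,\omega)$. Such projections are universally measurable ([5], Theorem 21.10), so Fubini's theorem applies to $G$.

Insert one extra, deterministic mark at a time $r$. This does not affect $Z^\xi\cap[0,r)$, and it changes the configuration at time $r$ in at most two sites. The later marks are independent of the earlier ones, so by Lemma 5.1 the set $Z^\xi\cap[r,\infty)$ is almost surely unchanged too. Inserting marks in chronological order, we get the same conclusion for finitely many marks at distinct times.

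Let $K\subset\mathbf S$ be finite, let $\omega_K$ be the marks at sites of $K$, and let $\omega_K'$ be an independent copy of $\omega_K$. Only finitely many marks of $\omega'_K$ precede time $1+\sup I$, and later marks do not affect $G$. By the previous paragraph, and then by symmetry,

$$G(\omega_K\cup\omega_{K^c})=G(\omega_K\cup\omega'_K\cup\omega_{K^c})=G(\omega'_K\cup\omega_{K^c})\qquad\text{a.s.}$$

Thus $G$ is independent of $\omega_K$ for every finite $K$. It is therefore independent of $\omega$, and so almost surely constant. $\square$

### 5.2. Proof of Theorem 1.3

Since $\nu_1\notin\mathcal I$, there are $z\in\mathbf S$ and $t>0$ with $\mathbf P(\eta_t^{\mathbf 1}(z)=0)>0$. Choose $r<t$ so close to $t$ that, with positive probability, $\eta_t^{\mathbf 1}(z)=0$ and there is no mark at $z$ during $[r,t]$. On this event $z$ is vacant throughout $[r,t]$, so (7) gives $Z^{\mathbf 1}\cap[r,t)=\emptyset$. By Lemma 5.2, $Z^{\mathbf 1}\cap[r,t)=\emptyset$ almost surely.

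Let $\xi$ have law $\mu\in\mathcal I$, and use the notation of Section 3.3. Since $Z^\xi\subset Z^{\mathbf 1}$, the set $Z^\xi$ almost surely misses $[r,t)$. By stationarity the same is true of each interval $[u,u+t-r)$ with $u\ge0$. Hence $Z^\xi=\emptyset$ a.s.

The marks at $x$ cut $[0,1)$ into finitely many intervals $[u,v)$. During such an interval no particle leaves $x$. The times in it at which $\eta^k_s(x)=0$ therefore form an interval $[u,\tau_k)$, possibly empty, and $\tau_k$ decreases to a limit $\tau$. On $[u,\tau)$ we have $\eta_s(x)=0$, so $a_x(\eta_s)$ is integrable there by (7). Since $\tau\notin Z^\xi$, it is also integrable on $[\tau,\tau_m)$ for large $m$. As $x$ was arbitrary, almost surely there is an $m$ such that

$$\int_0^1[1-\eta^m_s(x)]\,a_x(\eta_s)\,ds<\infty\qquad\text{for all }x\in R.\tag{10}$$

For $k\ge m$, (5) bounds the term with index $y$ of $Lf(\eta^k_s)$ in absolute value by

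$$\mathbf I_R(y)+\sum_{x\in R\setminus\{y\}}[1-\eta^m_s(x)]\,\eta_s(y)\,q(y,x,\eta_s).$$

By (10), the sum of these bounds over $y$ is integrable on $[0,1]$, so (9) holds. The rest of Section 3.3 uses only the invariance of $\mu$, and the proof is complete. $\square$

## REFERENCES

[1] ANDJEL, E. D. and GUIOL, H. (2005). Long-range exclusion processes, generator and invariant measures. *Ann. Probab.* **33** 2314–2354. arXiv:math/0411655.

[2] ANDJEL, E. and MOUNTFORD, T. S. (2008). Some results for long-range exclusion processes. *Probab. Theory Related Fields* **142** 189–217.

[3] FITZSIMMONS, P. J. and PITMAN, J. (1999). Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process. *Stochastic Process. Appl.* **79** 117–134.

[4] GUIOL, H. (1997). Un résultat pour le processus d'exclusion à longue portée. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 387–405.

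[5] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

[6] LIGGETT, T. M. (1980). Long range exclusion processes. *Ann. Probab.* **8** 861–889.

[7] SPITZER, F. (1970). Interaction of Markov processes. *Adv. Math.* **5** 246–290.
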